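# On the Nonconvergence of Learning from Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether behavior must converge in the model of Wolitzky (2018), where Bayesian agents decide whether to adopt an innovation after sampling the outcomes, but not the actions, of $K$ predecessors. The answer is no. For every $K\ge2$, there is an open set of parameters at which every nonconstant equilibrium path approaches a cycle. The state of the world is fixed, and there are no payoff externalities or aggregate shocks. Yet adoption can swing forever between nearly one quarter and nearly three quarters of the population. The threshold on the sample size is sharp: when $K=1$, every equilibrium path converges. We also prove that, for any $K$, all aligned paths converge when the innovation is cost-saving and favored by the prior.

## 1. Introduction

Does the behavior of a rational population settle down when its environment never changes? If newcomers see what others have chosen, there is good reason to think so. A newcomer can copy a predecessor, so average payoffs cannot fall, and this monotonicity drives the classical convergence results. In many settings, however, results are easier to see than choices. A farmer sees her neighbors' harvests but not their inputs, and a firm sees its rivals' performance but not their practices. Copying is then impossible.

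Wolitzky (2018) introduced a model of this situation. A continuum of agents arrive over time, and each chooses once between a status quo and an innovation of unknown quality. Before choosing, she learns how many of $K$ randomly sampled predecessors succeeded. Wolitzky determines when large samples lead to efficient adoption. His analysis leaves open whether equilibrium paths always converge, and we know of no later work that decides the question. It matters because a steady state describes long-run behavior only if the population approaches it.

Our main result (Theorem 1) shows that convergence fails for every $K\ge2$. On an open set of parameters, the steady state is unique and every other equilibrium path approaches a periodic one. No choice of equilibrium or tie-breaking rule avoids this outcome. An explicit example (Proposition 1) shows that the failure also occurs when the innovation has large effects on outcomes, and when heterogeneous costs make the equilibrium path unique.

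The cycles arise because acting on a piece of evidence changes what it means. Suppose that a good innovation raises the success rate and a bad one lowers it, and that agents start to adopt after mixed evidence. Failures spread if the innovation is bad, and successes spread if it is good. Mixed evidence therefore becomes rarer in both states. The effect in the bad state makes such evidence better news, but it fades quickly, since failures discourage adoption. The effect in the good state makes it worse news, and it lasts longer, since successes encourage adoption. A lenient standard of evidence can thus first justify itself and later undermine itself. The same is true of a strict standard.

We complement this result with two convergence theorems. With one observation, every equilibrium path converges, whatever the parameters and the initial condition (Theorem 2). With any number of observations, all aligned paths converge if the innovation is cost-saving and the prior favors it (Theorem 3). Both proofs use Lyapunov functions other than the average payoff.

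### Related Literature

The model, the notion of alignment, and the distinction between outcome-improving and cost-saving innovations are due to Wolitzky (2018). He shows that large samples yield efficiency in the first case, while inefficiency persists along aligned equilibria in the second. His framework builds on Banerjee and Fudenberg (2004), where actions are observed and the average payoff serves as a Lyapunov function. Related improvement arguments appear in Acemoglu et al. (2011) and Smith and Sørensen (2020). Recent studies of steady states with endogenous social information include Antić and Pei (2026) and Aybas and Jackson (2026).

Persistent fluctuations are known to arise when the state changes over time (Huang, 2022; Lévy, Pęski and Vieille, 2024) or when beliefs are misspecified (Nyarko, 1991). Neither feature is present here.

On the technical side, we use the sliding and crossing analysis of Filippov (1988). The closest analogue of our mechanism is the self-oscillation of a relay whose short-run and long-run feedback have opposite signs. Rabi (2018) studies this for linear second-order systems. The Lyapunov function in Theorem 2 is of the Lur'e–Popov type (see Khalil, 2002). Theorem 3 exploits a cooperative structure in the sense of Hirsch (1982). Our dynamics are discontinuous and can have many solutions, so we prove the required statements directly.

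## 2. Model

### 2.1. Setup

The state $\theta\in\{0,1\}$ is drawn once, and $\theta=1$ has probability $p\in(0,1)$. The status quo succeeds with probability $\chi\in(0,1)$. The innovation succeeds with probability $\pi_\theta$, where $0<\pi_0<\pi_1<1$. A success is worth one, and the innovation has an additional cost $c$, which may be negative. Write $\beta_\theta=\pi_\theta-\chi$. We assume $\beta_0<c<\beta_1$, so adoption is optimal exactly in state $1$. The innovation is *cost-saving* if $\pi_1<\chi$.

Time is continuous, and the members of a unit-mass population are replaced at rate one. Let $X_\theta(t)$ be the share of adopters in state $\theta$, and let $X=(X_0,X_1)$. The success rate in state $\theta$ is
$$\sigma_\theta=\chi+\beta_\theta X_\theta .$$
An entrant knows the date and observes the number $j$ of successes among $K$ randomly drawn agents. Write
$$b_j(\sigma)=\binom Kj\sigma^j(1-\sigma)^{K-j},\qquad B_k=\sum_{j\ge k}b_j .$$

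### 2.2. Agents' Decisions

A *rule* $u\in[0,1]^{K+1}$ gives the probability $u_j$ of adopting after $j$ successes. Define
$$\Lambda=\frac{(1-p)(c-\beta_0)}{p(\beta_1-c)},\qquad h_j(X)=\log\frac{b_j(\sigma_1)}{\Lambda\, b_j(\sigma_0)} .$$
By Bayes' rule, $u$ is a *best response* at $X$ if $u_j=1$ whenever $h_j>0$ and $u_j=0$ whenever $h_j<0$. We call sample $j$ *marginal* if $h_j=0$. The prior *favors the innovation* if $\Lambda<1$. Every $\Lambda>0$ corresponds to some prior.

Under rule $u$, the share of entrants who adopt in state $\theta$ is $\phi_\theta=\sum_j u_jb_j(\sigma_\theta)$. For a fixed rule, this is a $K$-Lipschitz function of the success rate.

### 2.3. Equilibrium

An *equilibrium path* is a Lipschitz function $X:[0,\infty)\to[0,1]^2$ such that, for some measurable choice of best responses $u(t)$ at $X(t)$,
$$\dot X_\theta=\phi_\theta-X_\theta\qquad\text{for almost every }t\text{ and }\theta=0,1. \tag{1}$$
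The best-response correspondence is convex-valued and has a closed graph, so an equilibrium path exists from every initial condition. It need not be unique.

A *steady state* is the value of a constant equilibrium path. A *cycle* is the orbit of a nonconstant periodic equilibrium path. A path *approaches* a cycle if its set of limit points equals that cycle. A path is *aligned* if $\sigma_1\ge\sigma_0$ at all times.

## 3. A Benchmark

The ex ante average payoff in the population is $\chi+p(\beta_1-c)W$, where $W=X_1-\Lambda X_0$. Under any best response, the corresponding index for entrants is
$$V(X)=\phi_1-\Lambda\phi_0=\sum_j\big(b_j(\sigma_1)-\Lambda b_j(\sigma_0)\big)^+ .$$
Hence, along every equilibrium path,
$$\dot W=D,\qquad\text{where } D=V-W. \tag{2}$$

Suppose for a moment that entrants sample actions, so that $\sigma_\theta=X_\theta$. Copying a random member of the sample gives $\phi_\theta=X_\theta$. A best response does at least as well, so $D\ge0$ and $W$ is nondecreasing. This is the argument of Banerjee and Fudenberg (2004). When entrants sample outcomes, (2) still holds, but $D$ can have either sign.

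## 4. Results

Our first result shows that, without the option to copy, the population may never settle down.

**Theorem 1.** *For every $K\ge2$, there is a nonempty open set of parameters $(\chi,\pi_0,\pi_1,c,p)$ on which:*

*(i) there is a unique steady state $X^*$, and $X_1^*>X_0^*$;*

*(ii) every equilibrium path other than the constant path at $X^*$ approaches a cycle.*

*For $K=2$ and any $\delta\in(0,1/4)$, the set can be chosen so that, on every cycle, the adoption rate in each state takes all values in $[1/4+\delta,\,3/4-\delta]$.*

In particular, every equilibrium approaches a cycle when the initial population is uninformed, so that $X_0(0)=X_1(0)$.

The proof uses innovations with small effects on the success rate. The next result shows that nonconvergence does not require small effects. Nor does it require all entrants to switch rules at the same instant.

Say that costs have *dispersion* $\eta>0$ if each entrant has her own independently drawn cost, with threshold $\Lambda e^{\eta Z}$. Here $Z$ takes values in $[-1,1]$ and has a continuously differentiable CDF $\Psi$, with $\Psi(0)=1/2$ and $\Psi'(0)>0$. Then $u_j=\Psi(h_j/\eta)$, and (1) has a unique solution from each initial condition.

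**Proposition 1.** *Let $K=2$, $\chi=1/2$, $\pi_0=1/10$, $\pi_1=3/4$ and $\Lambda=392/405$. Let $X^*=(5/14,\,2/3)$.*

*(i) The only convergent equilibrium path is the constant path at $X^*$.*

*(ii) If costs have sufficiently small dispersion $\eta>0$, the equilibrium path from every initial condition other than $X^*$ approaches a cycle.*

A cycle in part (ii) is a simple closed curve, so it is not contained in a level line of $W$. The ex ante average payoff therefore rises and falls forever as well.

### When Learning Converges

Two observations are the fewest that can sustain fluctuations.

**Theorem 2.** *If $K=1$, every equilibrium path converges to a steady state.*

Convergence is immediate if agents always follow their one observation. The theorem also covers priors and initial conditions under which the rule changes along the path. Together with Theorem 1, it yields the following.

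**Corollary 1.** *All equilibrium paths converge for all parameter values if and only if $K=1$.*

The cycles above use innovations with $\pi_0<\chi<\pi_1$. A cost-saving innovation instead lowers the success rate in both states.

**Theorem 3.** *Suppose the innovation is cost-saving and favored by the prior. Then, for every $K$, every aligned equilibrium path converges to a steady state.*

Alignment at time zero persists (Wolitzky, 2018; see Lemma 3). Theorem 3 thus covers every equilibrium that starts from an uninformed population.

## 5. Analysis

This section explains the feedback behind the cycles and states the lemmas that we use. It ends with an outline of the proof of Theorem 1. Complete proofs are in the Appendix.

### 5.1. Steady States

A path can linger only near a steady state.

**Lemma 1.** *If an equilibrium path converges to a point $\bar X$ uniformly on a sequence of intervals $[t_n,t_n+1]$, then $\bar X$ is a steady state.*

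To see how a steady state can repel nearby paths, suppose that sample $k$ is marginal there, and raise $u_k$ slightly. Per unit of increase, the immediate effect on $\dot h_k$ is $e_0+e_1$, where
$$e_0=-\beta_0b_k'(\sigma_0),\qquad e_1=\beta_1b_k'(\sigma_1).$$
Under a fixed rule, $X_\theta$ adjusts at speed $\rho_\theta=1-\beta_\theta\sum_ju_jb_j'(\sigma_\theta)$. If both speeds are positive, the long-run effect on $h_k$ is $e_0/\rho_0+e_1/\rho_1$.

When $\beta_0<0<\beta_1$ and $\sigma_0<k/K<\sigma_1$, we have $e_0>0>e_1$ and $\rho_0>1>\rho_1$. It is then possible that
$$e_0+e_1>0>\frac{e_0}{\rho_0}+\frac{e_1}{\rho_1}.$$
A change of rule reinforces itself at first and reverses itself later.

### 5.2. Switching Between Two Rules

The next lemma describes the global behavior of such a system. Let $Q=I\times J$ be a compact rectangle with points $\xi=(x,z)$. Let $f^+$ and $f^-$ be smooth vector fields near $Q$, and let $g:I\to\operatorname{int}J$ be smooth. Put
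$$H(x,z)=g(x)-z,\qquad Q^\pm=Q\cap\{\pm H\ge0\}.$$
A *switching path* is a Lipschitz path $\xi:[0,\infty)\to Q$ with $\dot\xi=vf^++(1-v)f^-$ almost everywhere. Here $v\in[0,1]$, with $v=1$ when $H>0$ and $v=0$ when $H<0$. Cycles are defined as before.

At the point $(x,g(x))$, let $N^\pm(x)=\nabla H\cdot f^\pm$, and let $T^\pm(x)$ be the first component of $f^\pm$. The horizontal velocity of a path that slides along $\{H=0\}$ is
$$S=\frac{N^+T^--N^-T^+}{N^+-N^-}.$$

**Lemma 2.** *Suppose that:*

*(a) for some $\tau<\infty$, no trajectory of $f^+$ stays in $Q^+$, and no trajectory of $f^-$ stays in $Q^-$, for a time $\tau$;*

*(b) $N^+>N^-$ on $I$, and each $N^\pm$ has a unique zero $x^\pm$ in $I$, which is interior and satisfies $(N^\pm)'(x^\pm)<0$ and $\pm T^\pm(x^\pm)>0$;*

*(c) $S$ has a unique zero $x^*$ in $I$, with $x^-<x^*<x^+$ and $S'(x^*)>0$.*

*Then the constant path at $(x^*,g(x^*))$ is a switching path. Every other switching path approaches a cycle on which $x$ takes all values in $[x^-,x^+]$. Moreover, (a)–(c) survive $C^2$-small perturbations of $(f^+,f^-,g)$, and $x^\pm$ and $x^*$ vary continuously.*

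### 5.3. Complementarities Under Cost Saving

Under the hypotheses of Theorem 3, the variables $W$ and $X_0$ reinforce each other. Let $\alpha_\theta=\chi-\pi_\theta$, so that $\alpha_0>\alpha_1>0$. Define the convex set
$$R=\Big\{X\in[0,1]^2:\ \sigma_0\le\sigma_1,\ \ \frac{1-\sigma_0}{\alpha_0}\le\frac{1-\sigma_1}{\alpha_1}\Big\}.$$

**Lemma 3.** *Suppose $\pi_1<\chi$ and $\Lambda<1$.*

*(i) An equilibrium path with $\sigma_1(0)\ge\sigma_0(0)$ is aligned and eventually stays in $R$.*

*(ii) On $R$, the function $V$ is nondecreasing in the direction $(1,\Lambda)$, and strictly increasing wherever $V>1-\Lambda$.*

*(iii) Let $X,X'\in R$ satisfy $X_0'=X_0$ and $X_1'>X_1$. If $u$ and $u'$ are best responses at $X$ and $X'$, then $u'\ge u$.*

Thus $\dot W$ is nondecreasing in $X_0$ at fixed $W$, and $\dot X_0$ is nondecreasing in $W$ at fixed $X_0$. The first property rules out rotation in one direction, and the second rules it out in the other.

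### 5.4. Proof Sketch of Theorem 1

We take $\chi=1/K$ and let the innovation change the success rate by about $\pm\varepsilon$. Agents then eventually adopt after two or more successes and reject after none. Only the response to exactly one success is in doubt.

Let $x$ be adoption in state $0$, and let $z$ be the rescaled gap between adoption in the two states. As $\varepsilon\to0$, the dynamics become
$$\dot x=\begin{cases}B_1(\chi)-x,& z<g_0(x),\\ B_2(\chi)-x,& z>g_0(x),\end{cases}\qquad \dot z=x-z,$$
for an explicit function $g_0$. Adoption responds directly to the rule, and the gap follows with a lag. We choose the prior and the asymmetry between the states so that this system satisfies Lemma 2. The hypotheses of the lemma are open, so they also hold in the original model.

## 6. Conclusions

Rational learning from outcomes need not converge. For every sample size above one, there is an open set of environments in which no nonconstant equilibrium path approaches a steady state. Recurring waves of adoption and abandonment are therefore consistent with Bayesian agents who face a fixed technology.

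We have not classified all the parameters at which cycles occur. We conjecture that an aligned path can fail to converge only if $\pi_0<\chi<\pi_1$. Theorem 3 proves this for cost-saving innovations favored by the prior. Our arguments do not settle it for less favorable priors, or for innovations that raise the success rate in both states. We have also not shown that the cycle in Theorem 1 is unique.

## Appendix: Omitted Proofs from the Main Text

We use two standard facts about a Lipschitz function $y(t)$. First, $\dot y=0$ almost everywhere on each level set of $y$. Second, for bounded Borel $F$, the derivative of $\int_0^{y(t)}F$ equals $F(y)\dot y$ almost everywhere. We also use that the set of limit points of a bounded continuous path is compact and connected.

**Proof of Lemma 1.** Along a subsequence, the averages of $u(t)$ over $[t_n,t_n+1]$ converge to a rule $\bar u$. A strict preference at $\bar X$ holds on a neighborhood of $\bar X$, so $\bar u$ is a best response at $\bar X$. Integrating (1) over $[t_n,t_n+1]$ and passing to the limit gives $\bar X_\theta=\sum_j\bar u_jb_j(\chi+\beta_\theta\bar X_\theta)$. ∎

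**Proof of Lemma 2.** Let $\Gamma$ be the graph of $g$, and let $\Sigma$ be its part over $[x^-,x^+]$. We identify points of $\Gamma$ with their first coordinates. By (b), $N^\pm$ is positive to the left of $x^\pm$ and negative to the right.

*Step 1: paths that stay in $\Sigma$.* On such a path $\dot H=0$ almost everywhere. This forces $v=-N^-/(N^+-N^-)\in[0,1]$, and hence $\dot x=S(x)$. At $x^*$ the resulting velocity is zero, which gives the constant path. By (c), $S$ has the sign of $x-x^*$, so every other solution leaves $[x^-,x^+]$ in finite time. Every nonconstant switching path is therefore outside $\Sigma$ at some time.

*Step 2: a path outside $\Sigma$ alternates between the two fields.* While $H>0$, the path follows $f^+$. By (a), it reaches $\Gamma$ within time $\tau$. On arrival $\dot H\le0$, so $x\ge x^+$.

Suppose it arrives at $x^+$. There $f^+$ is tangent to $\Gamma$, so along the trajectory
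$$H=\dot H=0,\qquad \ddot H=T^+(x^+)\,(N^+)'(x^+)<0.$$
Then $H<0$ just before arrival, a contradiction. The path thus arrives at some $x>x^+$. Both $N^+$ and $N^-$ are negative there, so it crosses at once into $\{H<0\}$, whatever the value of $v$.

Symmetrically, a path in $\{H<0\}$ reaches $\Gamma$ within time $\tau$ at some $x<x^-$, and crosses into $\{H>0\}$. Hence a path that is ever outside $\Sigma$ goes on to cross $\Gamma$ at successive points $r_1,l_1,r_2,l_2,\dots$, with $l_n<x^-<x^+<r_n$. Speeds are bounded, so the crossing times do not accumulate.

*Step 3: convergence to a cycle.* Two of the arcs in $Q^-$ that start at different points are disjoint, by uniqueness of trajectories of $f^-$. They lie on the same side of $\Gamma$, so their endpoints cannot interlace. Thus $r_n<r_{n'}$ implies $l_n>l_{n'}$. In the same way, $l_n>l_{n'}$ implies $r_{n+1}<r_{n'+1}$. Equal starting points give equal arcs. Both sequences are therefore monotone, with limits $r\ge x^+$ and $l\le x^-$.

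The travel time from $r_n$ to $l_n$ is at most $\tau$. Let $s$ be a limit point of these times. By continuous dependence, the $f^-$-trajectory from $r$ stays in $Q^-$ until time $s$ and is then at $l$. Two different limit points would give a periodic or constant trajectory in $Q^-$, contrary to (a). So the travel times converge, and the arcs converge uniformly to an $f^-$-arc in $Q^-$ from $r$ to $l$.

Likewise, the arcs in $Q^+$ converge to an $f^+$-arc from $l$ to $r$. The two limit arcs form the required cycle.

*Step 4: perturbations.* Conditions (b) and (c) involve only strict inequalities and simple interior zeros on a compact interval. They persist, and the zeros move continuously. If (a) failed, with the same $\tau$, along a sequence of vanishing perturbations, then a limit of the offending trajectories would violate (a) for the original system. ∎

**Proof of Theorem 1.** Fix $K\ge2$ and set $\chi=1/K$. Define
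$$M=B_1(\chi),\qquad m=B_2(\chi),\qquad \gamma=K(M-m),\qquad \nu=\frac{K-2}{3(K-1)(M-m)} .$$
We have $M-m=(1-1/K)^{K-1}>1/3$ and $M\le3/4$. Hence $m/M<5/9$. Also $B_1'(\chi)=\gamma$, and $b_1'(\chi)=0$ gives $B_2'(\chi)=\gamma$.

*Step 1: a limit system.* Choose constants $\lambda$ and $a$ such that
$$0<\lambda\le\frac{m^2}2,\qquad \frac{\lambda}{M^2}+\nu M<1-a<\frac{\lambda}{m^2}+\nu m. \tag{A.1}$$
This is possible with $\lambda=m^2/2$, because $\frac12(1-m^2/M^2)>\frac13>\nu(M-m)$. Define
$$g_0(x)=\frac\lambda x+ax+\nu x^2,\qquad f_0^+=(M-x,\ x-z),\qquad f_0^-=(m-x,\ x-z).$$
By (A.1),
$$g_0(m)>m,\qquad g_0(M)<M,\qquad g_0'(m)>1-\frac{2\lambda}{m^2}+\nu m\ge0 .$$
The function $g_0''=2\lambda/x^3+2\nu$ is positive and decreasing. So $g_0'>0$ on $[m,M]$. The convex function $g_0(x)-x$ has a unique zero $x^*$ there, at which its derivative is negative.

In the notation of Lemma 2,
$$N^+=g_0'\,(M-x)+g_0-x,\qquad N^-=g_0'\,(m-x)+g_0-x,\qquad S=\frac{x-g_0}{g_0'} .$$
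Thus $N^+-N^-=g_0'\,(M-m)>0$. Since $N^-(m)>0>N^+(M)$, both $N^+$ and $N^-$ are positive at $m$ and negative at $M$.

On $[m,M]$, the derivative $(N^-)'=g_0''\,(m-x)-1$ is negative. The derivative $(N^+)'=g_0''\,(M-x)-1$ is decreasing, so $N^+$ is concave. Each $N^\pm$ therefore has a unique zero $x^\pm\in(m,M)$, with negative derivative. Moreover,
$$T^+(x^+)=M-x^+>0,\qquad T^-(x^-)=m-x^-<0 .$$
Finally, $N^-(x^*)<0<N^+(x^*)$ gives $x^-<x^*<x^+$, and $S'(x^*)>0$.

By continuity, conditions (b) and (c) hold on $I=[m-\eta,M+\eta]\subset(0,1)$ for small $\eta>0$, and $0<g_0<1$ on $I$. Fix such an $\eta$, and let $Q=I\times[-5,5]$.

Trajectories of $f_0^+$ from $Q$ converge uniformly to $(M,M)$, where $H<0$. Those of $f_0^-$ converge uniformly to $(m,m)$, where $H>0$. So (a) holds as well.

*Step 2: the parameters.* We have
$$\log\frac{b_1(\chi+s)}{b_1(\chi)}=-\kappa_2s^2+\kappa_3s^3+O(s^4),\qquad \kappa_2=\frac{K^3}{2(K-1)},\quad \kappa_3=\frac{K^4(K-2)}{3(K-1)^2}.$$
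Note that $\kappa_3=2\gamma\kappa_2\nu$. For small $\varepsilon>0$, set $c=0$ and choose $\pi_0$, $\pi_1$ and $p$ so that
$$\beta_1=\varepsilon,\qquad \beta_0=-\varepsilon-2\gamma a\varepsilon^2,\qquad \log\Lambda=-4\gamma\kappa_2\lambda\varepsilon^3 .$$
Use the coordinates $x=X_0$ and $z=(X_1-X_0)/(2\gamma\varepsilon)$. For small $\varepsilon$, the rectangle $Q$ corresponds to a subset of $(0,1)^2$. In these coordinates,
$$\sigma_1=\chi+\varepsilon x+2\gamma\varepsilon^2z,\qquad \sigma_0=\chi-\varepsilon x-2\gamma a\varepsilon^2x .$$

Let $f_\varepsilon^+$ and $f_\varepsilon^-$ be the vector fields that (1) induces when agents adopt after at least one success and after at least two successes, respectively. For $k=1,2$, they equal
$$\Big(B_k(\sigma_0)-x,\ \ \frac{B_k(\sigma_1)-B_k(\sigma_0)}{2\gamma\varepsilon}-z\Big)=\big(B_k(\chi)-x,\ x-z\big)+O(\varepsilon). \tag{A.2}$$
Next,
$$(\sigma_1-\chi)^2-(\sigma_0-\chi)^2=4\gamma\varepsilon^3x(z-ax)+O(\varepsilon^4),$$
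$$(\sigma_1-\chi)^3-(\sigma_0-\chi)^3=2\varepsilon^3x^3+O(\varepsilon^4).$$
It follows that
$$\frac{h_1}{4\gamma\kappa_2\varepsilon^3x}=g_0(x)-z+O(\varepsilon). \tag{A.3}$$

The left sides of (A.2) and (A.3) extend analytically in $(x,z,\varepsilon)$ to a neighborhood of $Q\times\{0\}$. The error terms therefore vanish in $C^2$. By the implicit function theorem, $h_1$ has the sign of $g_\varepsilon(x)-z$ on $Q$, where $g_\varepsilon\to g_0$ in $C^2$. Thus $(f^+_\varepsilon,f^-_\varepsilon,g_\varepsilon)$ satisfies the hypotheses of Lemma 2 for small $\varepsilon$.

*Step 3: every equilibrium path eventually stays in $Q$.* Take $\varepsilon$ so small that:

- $\pi_0<\chi<\pi_1<2/K$ and $\pi_1-\pi_0<3\varepsilon$;
- $|B_1-M|<\eta/2$ and $|B_2-m|<\eta/2$ on $[\pi_0,\pi_1]$;
- $1-\beta_1(m-\eta)/2<\Lambda<1$.

For $j\ge2$, the function $b_j$ is increasing on $[0,2/K]$. Since $\sigma_0\le\sigma_1$ and $\Lambda<1$, we always have $u_j=1$. Hence $\dot X_\theta\ge m-\eta/2-X_\theta$, and eventually $X_\theta>m-\eta$ in both states.

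Whenever $X_1\ge(m-\eta)/2$,
$$\frac{b_0(\sigma_1)}{b_0(\sigma_0)}\le\frac{1-\sigma_1}{1-\chi}\le1-\beta_1X_1<\Lambda ,$$
so $u_0=0$. Eventually, then, $\dot X_0\le M+\eta/2-X_0$, and $x$ stays in $I$ from some time on.

Finally, $|\phi_1-\phi_0|\le3K\varepsilon$. By (1),
$$\limsup_{t\to\infty}|z|\le\frac{3K}{2\gamma}<\frac92 .$$
So the path eventually stays in $Q$.

*Step 4: conclusion.* For small $\varepsilon$, we have $X_1>(m-\eta)/2$ on $Q$. There $u_0=0$ and $u_j=1$ for $j\ge2$. Equilibrium paths in $Q$ are thus exactly the switching paths, with $v=u_1$.

Let $X^*$ be the point with coordinates $(x^*,g_\varepsilon(x^*))$ given by Lemma 2. Since $g_\varepsilon>0$, we have $X_1^*>X_0^*$. Apply the lemma from any date after which the path stays in $Q$. The path either approaches a cycle or equals $X^*$ from that date on.

In the second case, let $t_0$ be the earliest date from which the path equals $X^*$. If $t_0>0$, the path is already in $Q$ slightly before $t_0$, because $X^*$ is interior to $Q$. The lemma then shows that it is constant from that earlier date, a contradiction. This proves (ii), and hence the uniqueness of the steady state.

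Now fix $\varepsilon$ and the coordinates $(x,z)$, and perturb $(\chi,\pi_0,\pi_1,c,p)$. The two fields and the curve $\{h_1=0\}$ vary continuously in $C^2$, and the inequalities listed in Step 3 are strict. The conclusions therefore hold on an open set of parameters.

For $K=2$, we have $m=1/4$, $M=3/4$ and $\nu=0$. So (A.1) can be satisfied with arbitrarily small $\lambda$. As $\lambda\to0$, we get $a\to1$, and $N^+\to M-x$ and $N^-\to m-x$ uniformly. Hence $x^+\to3/4$ and $x^-\to1/4$. Since $|X_1-X_0|\le10\gamma\varepsilon$ on $Q$, the last claim follows by choosing first $\lambda$ and then $\varepsilon$ small. ∎

**Proof of Proposition 1.** Put $x=4X_0/5$ and $y=X_1/2$, so that $\sigma_0=(1-x)/2$ and $\sigma_1=(1+y)/2$. We first treat identical costs and small dispersion together.

Since $\sigma_1\ge\sigma_0$ and $\Lambda<1$, we always have $u_2=1$. At a steady state, this gives $X_1\ge1/4$, so $b_0(\sigma_1)/b_0(\sigma_0)\le(7/8)^2<\Lambda$. Hence $u_0=0$ near every steady state. With $r=2u_1-1$ and $h=h_1$, the dynamics there are
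$$5\dot x=2-7x+r(1-x^2),\qquad 8\dot y=2-6y+r(1-y^2),\qquad h=\log\frac{1-y^2}{\Lambda(1-x^2)}. \tag{A.4}$$

For each $r\in[-1,1]$, the two drifts are strictly decreasing in $x$ and $y$, with unique zeros $x(r),y(r)\in(0,1)$. At $y=6x(r)/7$, the expression for $8\dot y$ equals $13x/7+13rx^2/49>0$. Hence $7y(r)>6x(r)$. Implicit differentiation gives
$$\frac{d}{dr}h\big(x(r),y(r)\big)=\frac{2x}{7+2rx}-\frac{2y}{6+2ry}=\frac{2(6x-7y)}{(7+2rx)(6+2ry)}<0 .$$
At $r=0$, we have $(x,y)=(2/7,1/3)$ and $h=0$. So $rh<0$ at $(x(r),y(r))$ for every $r\neq0$, whereas optimality requires $rh\ge0$. The unique steady state is therefore $X^*$.

(i) At $X^*$, (A.4) gives $\dot h=13r/420$. Hence, on a small neighborhood $U$ of $X^*$, the quantity $|h|$ is nondecreasing along equilibrium paths. By Lemma 1, a convergent path tends to $X^*$. It must then satisfy $h=0$ from any date after which it stays in $U$.

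On $\{h=0\}$ we have $y\dot y=\Lambda x\dot x$. Eliminating $r$ from (A.4) yields
$$\Big(5-\frac{8x}y\Big)\dot x=2-7x-\frac{2-6y}{\Lambda}.$$
At $X^*$, the coefficient on the left is $-13/7$. The right side vanishes there, and its derivative along the curve is $-7+6x/y=-13/7$. For small $U$, it follows that $\dot x$ has the sign of $x-2/7$. So the path equals $X^*$ from any date after which it stays in $U$. By continuity, it equals $X^*$ from time zero.

(ii) Now $r=2\Psi(h/\eta)-1$. Let $q=2\Psi'(0)/\eta$. The Jacobian of (A.4) at $X^*$ has
$$\text{trace}=-\frac{43}{20}+\frac{13q}{420},\qquad \det=\frac{21}{20}\Big(1+\frac{13q}{441}\Big).$$
Both are positive for small $\eta$, so $X^*$ is a source. The limit set of any other path is compact and contains no steady state. The vector field is $C^1$, so the Poincaré–Bendixson theorem shows that this limit set is a periodic orbit. ∎

**Proof of Theorem 2.** Let
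$$G=\sigma_1-\Lambda\sigma_0,\qquad \tilde G=G-(1-\Lambda)\chi=\beta_1X_1-\Lambda\beta_0X_0 .$$
Since $\beta_0\ne\beta_1$, the pair $(G,W)$ is an affine system of coordinates. With $K=1$, we have $V=G^++(1-\Lambda-G)^+$, which depends only on $G$.

Let $s=u_1-u_0\in[-1,1]$. If $G\notin\{0,1-\Lambda\}$, the best response is pure and determined by $G$, and $s=V'(G)$. Equation (1) reads
$$\dot X_\theta=u_0+s\chi+(s\beta_\theta-1)X_\theta. \tag{A.5}$$
Using the identity $\beta_1^2X_1-\Lambda\beta_0^2X_0=(\beta_0+\beta_1)\tilde G-\beta_0\beta_1W$, we obtain
$$\dot G=(\beta_1-\Lambda\beta_0)(u_0+s\chi)+\big(s(\beta_0+\beta_1)-1\big)\tilde G-s\beta_0\beta_1W .$$
Substitute $W=V(G)-D$. For $G\notin\{0,1-\Lambda\}$, this gives $\dot G=F(G)+s\beta_0\beta_1D$, where $F$ is a bounded Borel function. At almost all remaining times, $\dot G=0$. Hence, almost everywhere,
$$F(G)\dot G=\dot G^2-s\beta_0\beta_1D\dot G,\qquad \dot D=s\dot G-D .$$

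The bounded function $L=\int_0^GF-D^2/2$ therefore satisfies
$$\dot L=\dot G^2-s(1+\beta_0\beta_1)D\dot G+D^2\ \ge\ \frac{1-|\beta_0\beta_1|}2\,\big(\dot G^2+\dot W^2\big).$$
It follows that $\int_0^\infty|\dot X|^2\,dt<\infty$. By the Cauchy–Schwarz inequality and Lemma 1, every limit point of the path is a steady state.

There are finitely many steady states. Those with $G\in\{0,1-\Lambda\}$ are determined by $W=V(G)$. Each of the others is the unique rest point of (A.5) under one of four pure rules. The set of limit points is connected, so it is a single point. ∎

**Proof of Lemma 3.** (i) Let $d=\sigma_1-\sigma_0=\alpha_0X_0-\alpha_1X_1$. Then
$$\dot d=\alpha_0\phi_0-\alpha_1\phi_1-d\ \ge\ \alpha_1(\phi_0-\phi_1)-d\ \ge\ -(K+1)|d| .$$
By Gronwall's inequality, $d$ cannot become negative.

If $d>0$, then $h_j$ is strictly increasing in $j$. Best responses are then nondecreasing in $j$, and $\phi_1\ge\phi_0$. If $d=0$, then $\phi_1=\phi_0$. Hence $\limsup_t(X_0-X_1)\le0$. The second constraint in the definition of $R$ reads
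$$X_0-X_1\le(1-\chi)\Big(\frac1{\alpha_1}-\frac1{\alpha_0}\Big).$$
Its right side is positive, so it eventually holds.

(ii) On $R$, the likelihood ratio is nondecreasing in $j$, and $h_K>0$. Therefore
$$V=\max_{0\le k\le K}\big[B_k(\sigma_1)-\Lambda B_k(\sigma_0)\big].$$
The term with $k=0$ is the constant $1-\Lambda$. If the maximum is attained at $k\ge1$, then $b_{k-1}(\sigma_1)\le\Lambda b_{k-1}(\sigma_0)<b_{k-1}(\sigma_0)$. Since $B_k'(\sigma)=(K-k+1)b_{k-1}(\sigma)/(1-\sigma)$, the derivative of that term in the direction $(1,\Lambda)$ is
$$\Lambda(K-k+1)\Big[\frac{\alpha_0\,b_{k-1}(\sigma_0)}{1-\sigma_0}-\frac{\alpha_1\,b_{k-1}(\sigma_1)}{1-\sigma_1}\Big]>0 .$$

(iii) We have $\sigma_0\le\sigma_1'<\sigma_1$. If $u_j>0$, then $b_j(\sigma_1)\ge\Lambda b_j(\sigma_0)$. Also $b_j(\sigma_0)>\Lambda b_j(\sigma_0)$. Since $\log b_j$ is concave, $b_j(\sigma_1')>\Lambda b_j(\sigma_0)$. Hence $u_j'=1$. ∎

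**Proof of Theorem 3.** By Lemma 3(i), we may assume that the path stays in $R$.

*Step 1: $D\to0$.* By Lemma 3(ii), $D$ is nondecreasing in $X_0$ on each segment $R\cap\{W=w\}$. Let $\zeta(w)$ be the least value of $X_0$ at which $D$ vanishes on this segment. If there is no such value, set $\zeta(w)=-1$ when $D>0$ on the segment, and $\zeta(w)=2$ when $D<0$. Since $D$ is bounded and Lipschitz, there is a constant $C$ such that, on $R$,
$$\big(X_0-\zeta(W)\big)D\ge D^2/C .$$

Next, consider the points of $R$ with $X_0=x$ at which some best response gives $\phi_0<x$. Let $\omega(x)$ be the supremum of $W$ over these points, with $\omega(x)=-2$ if there are none. If $\dot X_0<0$, then $W\le\omega(X_0)$ by definition. If $\dot X_0>0$, then $W\ge\omega(X_0)$ by Lemma 3(iii). Thus $(W-\omega(X_0))\dot X_0\ge0$.

The functions $\zeta$ and $\omega$ are bounded and semialgebraic, hence Borel. Extend them by zero outside their domains, and define
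$$L=WX_0-\int_0^W\zeta-\int_0^{X_0}\omega .$$
By (2),
$$\dot L=\big(X_0-\zeta(W)\big)D+\big(W-\omega(X_0)\big)\dot X_0\ \ge\ D^2/C .$$
Since $L$ is bounded, $\int_0^\infty D^2\,dt<\infty$. Since $D$ is Lipschitz in time, $D\to0$.

*Step 2: $R$ contains finitely many steady states.* If no sample is marginal at a steady state, then for some $k$ we have $X_\theta=B_k(\chi-\alpha_\theta X_\theta)$ in both states. The right side is nonincreasing in $X_\theta$, so each $k$ gives at most one point.

Suppose sample $k$ is marginal. Since $\Lambda<1$, we have $k<K$ and $\sigma_1>\sigma_0$. For each $\sigma\in(0,1)$, the equation $b_k(\psi)=\Lambda b_k(\sigma)$ has a unique solution $\psi(\sigma)\in(\sigma,1)$. At this solution $b_k'<0$, so $\psi$ is analytic. The steady state satisfies $\sigma_1=\psi(\sigma_0)$ and $D=0$. Hence $\sigma_0$ is a zero of
$$E(\sigma)=B_k(\psi(\sigma))-\frac{\chi-\psi(\sigma)}{\alpha_1}-\Lambda\Big[B_k(\sigma)-\frac{\chi-\sigma}{\alpha_0}\Big].$$
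As $\sigma\to1$,
$$E(\sigma)\to1+\frac{1-\chi}{\alpha_1}-\Lambda\Big(1+\frac{1-\chi}{\alpha_0}\Big)>0 .$$
So $E$ is analytic on $(0,1)$ and not identically zero. It has finitely many zeros in $[\pi_0,\chi]$.

*Step 3: convergence.* The limit values of $W$ form an interval. Let $w\ne1-\Lambda$ be one of them, with $W(t_n)\to w$ and $t_n\to\infty$. Since $V\ge1-\Lambda$, Step 1 and Lemma 3(ii) show that exactly one point of $R$ has $W=w$ and $D=0$. Because $\dot W=D\to0$, the path converges to this point uniformly on $[t_n,t_n+1]$. By Lemma 1, the point is a steady state.

Step 2 now implies that the interval is a single value. If this value differs from $1-\Lambda$, the path converges.

Suppose instead that $W\to1-\Lambda$. The limit points of the path then form a segment $\Omega$ in the direction $(1,\Lambda)$, on which $V=1-\Lambda$. The numbers $b_j(\sigma_1)-\Lambda b_j(\sigma_0)$ sum to $1-\Lambda$, so all of them are nonnegative on $\Omega$. The smallest of the $h_j$ is $h_0$, and its derivative in the direction $(1,\Lambda)$ is
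$$K\Big[\frac{\Lambda\alpha_1}{1-\sigma_1}-\frac{\alpha_0}{1-\sigma_0}\Big]<0 .$$

If $\Omega$ were not a single point, every $h_j$ would therefore be positive at its midpoint $\bar X$. Near $\bar X$ we would have $\dot X_0=1-X_0>0$. At late dates the path is near $\bar X$ whenever $X_0=\bar X_0$, so $X_0$ could not cross this level downward. This contradicts the fact that both ends of $\Omega$ are limit points.

Hence the path converges, and its limit is a steady state by Lemma 1. ∎

## References

Acemoglu, D., M. A. Dahleh, I. Lobel and A. Ozdaglar (2011). Bayesian learning in social networks. *Review of Economic Studies* 78, 1201–1236.

Antić, N. and H. Pei (2026). Informative imitation. arXiv:2610.25539.

Aybas, Y. C. and M. O. Jackson (2026). Social learning with endogenous information and the countervailing effects of homophily. arXiv:2602.00934.

Banerjee, A. and D. Fudenberg (2004). Word-of-mouth learning. *Games and Economic Behavior* 46, 1–22.

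Filippov, A. F. (1988). *Differential Equations with Discontinuous Righthand Sides*. Kluwer.

Hirsch, M. W. (1982). Systems of differential equations which are competitive or cooperative. I: Limit sets. *SIAM Journal on Mathematical Analysis* 13, 167–179.

Huang, W. (2022). Action volatility in a changing world. arXiv:2208.14570.

Khalil, H. K. (2002). *Nonlinear Systems*, 3rd ed. Prentice Hall.

Lévy, R., M. Pęski and N. Vieille (2024). Stationary social learning in a changing environment. *Econometrica* 92. arXiv:2201.02122.

Nyarko, Y. (1991). Learning in mis-specified models and the possibility of cycles. *Journal of Economic Theory* 55, 416–427.

Rabi, M. (2018). Relay self-oscillations for second order, stable, nonminimum phase plants. arXiv:1810.11371.

Smith, L. and P. N. Sørensen (2020). Rational social learning with random sampling. Working paper.

Wolitzky, A. (2018). Learning from others' outcomes. *American Economic Review* 108, 2763–2801.
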